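\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\CD}{{\mathcal C}_D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bD}{\mathbf D}
\newcommand{\oW}{\overline W}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Loop equations and symmetry of the correlation functions
of a quantum curve: a short proof in the sectorwise approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

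\begin{document}
\maketitle

\begin{abstract}
Chekhov, Eynard and Marchal attached a topological recursion to the
Schr\"odinger equation $\hbar^2\psi''=U\psi$ and showed that it produces
symmetric solutions of the loop equations of the $\beta$-ensemble. We give a
simpler, self-contained proof, for any even degree of $U$ and all orders. Each
step of the recursion inverts the same first-order operator, which gives the
loop equations. Symmetry follows from one identity in two variables, once the
other variables are absorbed into the potential as nilpotent sources. This
identity involves no contour integrals, and it covers the Bergman kernel, the
three-point function and all higher functions together.
\end{abstract}

\tableofcontents

\section{Introduction}

The large $N$ expansion of a random matrix model is encoded in a curve. For
Hermitian matrices the curve is algebraic, $y^2=U(x)$, and the correlation
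functions $W_n^{(h)}$ are computed from it by the topological recursion
\cite{E,EO}. The method was extended to $\beta$-ensembles in \cite{CE}. If
$\hbar\propto(\sqrt\beta-1/\sqrt\beta)/N$ is kept fixed, the place of the curve
is taken by the differential equation $\hbar^2\psi''=U\psi$. A recursion on
this ``quantum curve'' was developed in \cite{EM,CEM1} and then, with a
separate solution $\psi$ for each even Stokes sector, by Chekhov, Eynard and
Marchal in \cite{CEM}. The main result of \cite{CEM} (Theorems 5.2 and 5.3
there) is that the sectorwise recursion solves the loop equations and that its
output is symmetric in all arguments.

\medskip

Symmetry is the hard part, because the recursion singles out one argument. The
only proof we know for this recursion is the original one, which has three
stages. The Bergman kernel is shown to be symmetric by means of a second loop
equation, derived from the Gelfand--Dikii operator. The function $W_3^{(0)}$
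is treated by a chain of integrations by parts. In the general case the
recursion is inserted into itself, two contours are exchanged, and the
resulting residues are cancelled, with a further special case at $W_2^{(1)}$.
Such double recursions go back to \cite{EO} and are also used in
\cite{EM,KO}; the difficulty of extending them to $\beta$-deformed curves of
higher genus is discussed in \cite{O}.

\medskip

We replace the three stages by one computation. The recursion amounts to
inverting $D=\hbar\partial+2\hbar\psi'/\psi$ modulo polynomials, on decaying
functions with zero periods. To exchange two arguments $x,y$, we move all the
others into the potential. Only the loop equations for the one-, two- and
three-point functions are then needed. They show that $D_xD_y$ sends the
antisymmetric part to a function rational in $x$ plus a function rational in
$y$. Uniqueness of the inverse of $D$ forces that part to vanish.

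\medskip

Several ingredients have precedents. Applying $D_xD_y$ and then using the
periods is how \cite[Theorem 4.9]{CEM} treats the Bergman kernel; see also
\cite[Sec.~4.2]{CER}. Viewing extra arguments as variations of the potential
is the loop insertion method \cite{ACKM}. Inverting the linearized loop
operator on functions with prescribed periods is standard \cite{BG}. Finally,
our identity \eqref{key} is a form of the Virasoro commutation relations, and
the principle that such relations imply symmetry underlies the Airy structures
of Kontsevich and Soibelman \cite{KS,ABCO}. We do not need to construct an Airy
structure for the sectorwise problem. Our contribution is to make the
two-point argument work at all orders, using in the second variable only decay
and vanishing of periods. Apart from the classical asymptotics of $\psi$, no
result is quoted in the proof.

\medskip

Sec.~\ref{sec:schr} fixes the solutions $\psi$ and the sheets. In
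Sec.~\ref{sec:surf} we introduce the cycles and invert $D$, supplying the
estimates at infinity that are largely implicit in \cite{CEM}.
Sec.~\ref{sec:ker} expresses the kernels through this inverse.
Sec.~\ref{sec:corr} contains the recursion and the two theorems. The loop
equations are proved in Appendix~\ref{app:loop} and the symmetry in
Appendix~\ref{app:sym}.

\section{Schr\"odinger equation and resolvents}\label{sec:schr}

\subsection{Solutions and Stokes sectors}

Let $\hbar\ne0$, let $U$ be a polynomial of degree $2d\ge2$, and consider
\begin{equation}
\hbar^2\psi''=U\psi,\qquad V'=2(\sqrt U)_+=t_{d+1}x^d+\cdots,\qquad
\zeta=\frac{t_{d+1}x^{d+1}}{(d+1)\hbar}.
\end{equation}
Here $(\cdot)_+$ is the polynomial part at infinity. The rays
$\operatorname{Re}\zeta=0$ bound $2d+2$ open sectors $S_k$, numbered
cyclically so that $\operatorname{Re}\zeta>0$ in the even ones.

We use the following classical theorem \cite[Chapter 2]{S}. For each $k$ there
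is a solution $\psi_k$ such that
\[
\psi_k(x)=e^{-(-1)^kV(x)/2\hbar}\,x^{c_k}\,(1+o(1)),\qquad x\to\infty,
\]
with a constant $c_k$, uniformly in closed subsectors of the interior of
$\overline{S_{k-1}\cup S_k\cup S_{k+1}}$. In particular $\psi_k$ decays in
$S_k$, and $\psi_k,\psi_{k+1}$ form a basis of solutions.

Let $\alpha$ be even. As in \cite{CEM}, we work in the generic case:
\begin{quote}
(G1) no $\psi_\alpha$ decays in an odd sector.
\end{quote}
For odd $k$ we then have $\psi_\alpha=a\psi_{k+1}+b\psi_k$ with $a\ne0$.
Hence, by Cauchy's estimate,
\begin{equation}\label{asym}
\hbar\psi_\alpha'/\psi_\alpha=-\tfrac12V'+O(1/x)
\end{equation}
in closed subsectors of the three sectors around $S_\alpha$ and of every odd
sector.

\subsection{Sheets and the resolvent}

Draw $d$ disjoint simple polygonal lines, the \emph{cuts}, whose ends are rays
$\arg x=\mathrm{const}$ in odd sectors. We require each of the $d+1$
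complementary regions to contain the distant part of exactly one even sector.
The region of $S_\alpha$ is the \emph{sheet} $\alpha$. By the asymptotics
above, $\psi_\alpha$ has finitely many zeros in its sheet. Each of them is to
be assigned to one of the cuts bounding the sheet, and we record the assignment
by joining the zero to that cut with a polygonal slit, the slits being
disjoint.

Let $\Gamma_i$ be the $i$th cut together with its slits, and put
$\Omega=\C\setminus\bigcup_i\Gamma_i$. The components of $\Omega$ are simply
connected. A point of $\Omega$ determines its sheet, so we drop sheet labels
and write $\psi=\psi_\alpha$ on the sheet $\alpha$. The functions
\begin{equation}
u=\hbar\psi'/\psi,\qquad \omega=u+\tfrac12V'
\end{equation}
are holomorphic on $\Omega$. The \emph{resolvent} $\omega$ is $O(1/x)$, and
$u^2+\hbar u'=U$ gives
\begin{equation}\label{riccati}
\omega^2+\hbar\omega'-V'\omega=U-\tfrac14V'^2+\tfrac\hbar2V''.
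\end{equation}
From now on, a function on $\Omega$ is called polynomial or rational only if it
is given by \emph{the same} polynomial or rational function on all sheets.

\section{Quantum Riemann surface}\label{sec:surf}

\subsection{The contour $\CD$ and the $\cA$-cycles}

Thicken the $\Gamma_i$ to disjoint closed polygonal bands. At infinity each end
of a cut becomes a small angle around its ray, inside the same odd sector. We
call the complement $E$ of the bands an \emph{exterior}. The contour $\CD$ is
$\partial E$, oriented with $E$ on its left, and the cycle $\cA_i$ is the part
of $\CD$ that surrounds $\Gamma_i$. Thus $\cA_i$ runs along both sides of a cut
and around the zeros assigned to it, as in \cite[Sec.~3.1]{CEM}.

Write $\jb x=1+|x|$. Every compact subset of $\Omega$ lies in an exterior. For
each $E$ there is $\delta\in(0,\frac12)$ such that the discs
$|x'-x|\le\delta\jb x$, $x\in\overline E$, all lie in one larger exterior. Let
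$\cO_k$ be the space of holomorphic functions on $\Omega$ that are
$O(\jb x^k)$ on every exterior. Estimates in $n$ variables are likewise meant
on every $E^n$. We need three elementary facts, which also hold uniformly in
parameters.
\begin{itemize}
\item[(a)] If $f\in\cO_k$, then $f'\in\cO_{k-1}$, by Cauchy's estimate on these
discs.
\item[(b)] If $f\in\cO_{-2}$, its \emph{periods} $\oint_{\cA_i}f$ converge. By
Cauchy's theorem they are independent of $E$ and add up to zero. They all
vanish if $f=g'$ with $g\in\cO_{-1}$.
\item[(c)] If $f\in\cO_{-1}$, then $\frac{f(x)-f(y)}{x-y}$ is holomorphic on
$\Omega^2$ and is $O(\jb x^{-1}\jb y^{-1})$. Indeed, for
$|x-y|\le\delta\jb x$ use (a); otherwise $|x-y|$ is at least a constant times
$\max(\jb x,\jb y)$.
\end{itemize}

\begin{definition}
$\cH_n$ is the space of holomorphic functions on $\Omega^n$ that are
$O(\prod_j\jb{x_j}^{-2})$ and have zero periods in each variable.
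\end{definition}

\subsection{First kind functions and the inverse of $D$}

Define
\begin{equation}
D=\hbar\partial+2u=\hbar\,\psi^{-2}\,\partial\,\psi^2,\qquad
\hK F(x)=\frac1{\hbar\psi^2(x)}\int_{\infty_\alpha}^x\psi^2(x')F(x')\,dx'.
\end{equation}
The path lies in the component of $\Omega$ that contains $x$, and it comes from
infinity along the middle of the corresponding sector $S_\alpha$.

\begin{lemma}\label{lem:inv}
The map $D:\cO_{-2}\to\cO_{d-2}$ is bijective with inverse $\hK$, and
\[
\sup_E\jb x^2|\hK F|\le C_E\sup_E\jb x^{2-d}|F|.
\]
\end{lemma}

\begin{proof}
Since $u\in\cO_d$, the map is well defined. It is injective because
$\psi_\alpha^{-2}$ is unbounded in $S_\alpha$, and clearly $D\hK F=F$. It
remains to join each $x\in E$ to $\infty_\alpha$ by a path in $E$ on which
\[
\int|\psi^2(x')|\jb{x'}^{d-2}|dx'|\le C_E|\psi^2(x)|\jb x^{-2}.
\]
This is clear for bounded $x$, as $\psi$ has no zeros in $\overline E$. For
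large $x$ put $\phi=|\psi^2x^{-2}|$. By \eqref{asym},
$d\log(\psi^2x^{-2})=-(1+o(1))\,d\zeta$. So the integrand is at most
$-C\,d\phi$ along any distant path on which
$d\operatorname{Re}\zeta\ge c|d\zeta|$, with $c>0$ fixed.

Suppose $x$ lies in the angle of $E$ around $S_\alpha$ and
$|\arg\zeta|\le3\pi/4$, with $\arg\zeta$ measured from the middle of
$S_\alpha$. Follow the half-line $\zeta(x)+\mathbb R_+$. It stays in $E$, since
$|\arg\zeta|$ does not increase and $|\zeta|\ge|\zeta(x)|/\sqrt2$ on it. The
integral is at most $C\phi(x)$. All other distant points of $E$ lie in finitely
many closed subsectors of odd sectors, where
$\operatorname{Re}\zeta\le-c|\zeta|$ and $\phi\to\infty$. From such a point go
radially inwards to a fixed large circle, and continue as for bounded $x$. The
integral is at most $C\phi(x)+C'\le C''\phi(x)$.
\end{proof}

The second assumption of \cite{CEM} is that the period matrix of the first kind
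functions has full rank:
\begin{quote}
(G2) the polynomials of degree $\le d-2$ have a basis $p_1,\dots,p_{d-1}$ such
that $v_i=\hK p_i$ satisfy $\oint_{\cA_j}v_i=\delta_{ij}$ for $i,j\le d-1$.
\end{quote}
It is empty for $d=1$. Set
\begin{equation}\label{defK}
\cK F=\hK F-\sum_{i=1}^{d-1}v_i\oint_{\cA_i}\hK F.
\end{equation}

\begin{lemma}\label{lem:uniq}
(i) If $f\in\cH_1$ and $Df$ is a rational function with no finite poles outside
$\Omega$, then $f=0$.

(ii) For $F\in\cO_{d-2}$, the function $\cK F$ is the only $f\in\cH_1$ such
that $Df-F$ is a polynomial. This polynomial has degree at most $d-2$.
\end{lemma}

\begin{proof}
(i) The function $Df$ lies in $\cO_{d-2}$. So it has no poles in $\Omega$
either, and it is a polynomial of degree $\le d-2$. Then
$f=\hK Df=\sum c_iv_i$, and the $c_i$ are periods of $f$, hence zero.

(ii) The first $d-1$ periods of $\cK F$ vanish by construction, and the last
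one by (b). Also $D\cK F-F=-\sum_ip_i\oint_{\cA_i}\hK F$. Uniqueness is (i).
\end{proof}

The operator $\cK$ obeys the bound of Lemma~\ref{lem:inv}. It therefore
preserves holomorphy and bounds in parameters, and commutes with dominated
integrals over them. Everything in this section also applies with an exterior
$E$ in place of $\Omega$, the bands serving as cuts, and $\cK$ commutes with
restriction to $E$.

\section{Recursion kernels}\label{sec:ker}

Fix an exterior $E$. The recursion kernel and the Bergman kernel of \cite{CEM}
are, for $x\in E$,
\begin{align}
K(x,z)&=\cK_x\frac1{x-z}, && z\notin E,\label{kerK}\\
B(x,z)&=\tfrac12\,\partial_z\bigl(2u(z)-\hbar\partial_z\bigr)K(x,z),
&& z\in\Omega\setminus\overline E.\label{kerB}
\end{align}
A subscript indicates the variable on which an operator acts. In \eqref{kerK}
the operator $\cK$ is that of $E$, so $z$ lies inside the cycles used in
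\eqref{defK}.

\begin{lemma}\label{lem:B}
The kernel $B$ continues to $\Omega^2$ minus the diagonal, independently of
$E$, by
\[
B(x,z)=\frac1{2(x-z)^2}-\cK_x\,\partial_z\frac{\omega(x)-\omega(z)}{x-z}.
\]
\end{lemma}

\begin{proof}
Direct differentiation gives
\[
\tfrac12\partial_z\bigl(2u(z)-\hbar\partial_z\bigr)\frac1{x-z}
=D_x\frac1{2(x-z)^2}-\partial_z\frac{u(x)-u(z)}{x-z}.
\]
Apply $\cK_x$. By (b), $(x-z)^{-2}$ has zero periods, so $\cK_xD_x$ fixes it.
Replacing $u$ by $\omega$ changes the last term by a polynomial in $x$ of
degree $\le d-2$, which $\cK_x$ annihilates.
\end{proof}

\section{Correlation functions}\label{sec:corr}

\subsection{Definition}

Write $J=(x_1,\dots,x_n)$. The symbol $\sum'$ denotes the sum over
$0\le r\le h$ and $I\subseteq J$, omitting the two terms $(r,I)=(0,\emptyset)$
and $(h,J)$. Sublists keep the order of $J$, and functions with upper index
$-1$ are zero.

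\begin{definition}[\cite{CEM}]\label{def:W}
Put $W_1^{(0)}=\omega$ and $W_2^{(0)}=B$. Let
$\oW_2^{(0)}(x,z)=B(x,z)-\frac1{2(x-z)^2}$, and $\oW_n^{(h)}=W_n^{(h)}$ in all
other cases. For $2h+n\ge2$ put
\begin{align}
W_{n+1}^{(h)}(x,J)&=\frac1{2\pi i}\oint_{\CD}K(x,z)\,R_n^{(h)}(z;J)\,dz,
\label{rec}\\
R_n^{(h)}(z;J)&=\oW_{n+2}^{(h-1)}(z,z,J)
+{\sum}'\,W_{|I|+1}^{(r)}(z,I)\,W_{n-|I|+1}^{(h-r)}(z,J\setminus I),\notag
\end{align}
where $\CD$ bounds an exterior that contains $x,x_1,\dots,x_n$.
\end{definition}

\subsection{Properties}

Assume (G1) and (G2), and define
\begin{equation}\label{defF}
\begin{split}
F_n^{(h)}(x;J)={}&\oW_{n+2}^{(h-1)}(x,x,J)
+{\sum}'\,\oW_{|I|+1}^{(r)}(x,I)\,\oW_{n-|I|+1}^{(h-r)}(x,J\setminus I)\\
&+\sum_{j=1}^n\partial_{x_j}
\frac{\oW_n^{(h)}(x,J\setminus x_j)-\oW_n^{(h)}(x_j,J\setminus x_j)}{x-x_j}.
\end{split}
\end{equation}

\begin{theorem}[Loop equations]\label{th:loop}
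The integrals \eqref{rec} converge and do not depend on the exterior. For every
$(h,n)\ne(0,0)$ we have $\oW_{n+1}^{(h)}\in\cH_{n+1}$, and
\begin{equation}\label{loop}
P_{n+1}^{(h)}(x;J):=D_x\oW_{n+1}^{(h)}(x,J)+F_n^{(h)}(x;J)
\end{equation}
is a polynomial in $x$ of degree at most $d-2$, the same on all sheets. These
properties and $\oW_1^{(0)}=\omega$ determine the family uniquely.
\end{theorem}

The proof is in Appendix~\ref{app:loop}.

\begin{theorem}[Symmetry]\label{th:sym}
Every $W_n^{(h)}$, including $B$, is invariant under all permutations of its
arguments, whichever sheets they lie on.
\end{theorem}

The proof is in Appendix~\ref{app:sym}. We also recover
\cite[Theorem 5.4]{CEM}.

\begin{corollary}
Under $(\hbar,V,U)\mapsto(\lambda\hbar,\lambda V,\lambda^2U)$, the function
$W_n^{(h)}$ is multiplied by $\lambda^{2-2h-n}$.
\end{corollary}

\begin{proof}
The sectors and $\psi$ are unchanged, while $D$ and $\omega$ are multiplied by
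$\lambda$. The functions $\lambda^{2-2h-n}\oW_n^{(h)}$ thus solve the rescaled
loop equations, and uniqueness applies.
\end{proof}

\begin{remark}[Conventions]
The printed formulas of \cite{CEM} are not entirely consistent, and we read
them as follows. The kernel $K$ has zero periods, as in Theorem 4.1 there. The
sign of $B$ is the one used in the proof of Theorem 4.7 there. The recursion
has the factor $1/2\pi i$ and retains the terms containing $B$, as in
Appendices B and C there. The orientation of $\CD$ is the one required by
\eqref{loop}; reversing it would multiply the functions \eqref{rec} by
$(-1)^{n+1}$.

In $\oW_2^{(0)}$ we subtract the double pole for all pairs of sheets, as in
Theorem 4.7 there. Theorem 5.2 there instead inserts Kronecker symbols of the
sheets, both in this subtraction and in the last sum of \eqref{defF}. The two
expressions for $P_{n+1}^{(h)}$ agree for $2h+n\ge2$, with one exception. For
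$P_3^{(0)}$, with $x_1,x_2$ on one sheet and $x$ on another, the printed
expression lacks a term $-\frac12(x-x_1)^{-2}(x-x_2)^{-2}$.
\end{remark}

\begin{remark}
The preliminary Theorem 5.1 of \cite{CEM} also states that the singularities at
the zeros of $\psi$ are poles. We neither use nor reprove this local statement,
since our cycles go around the zeros. For a meromorphic integrand, going around
a slit gives the residue term prescribed in \cite{CEM}. Both theorems above are
identities on the dense open set $\Omega$ in each variable, so they persist
under continuation across the slits.
\end{remark}

\section{Conclusion}

The contour integral \eqref{rec} is a way of writing
$\oW_{n+1}^{(h)}=-\cK F_n^{(h)}$. Once this is recognized, symmetry is a
consequence of the loop equations and of Lemma~\ref{lem:uniq}(i). The third
kind differential, the $\mathcal B$-cycles, the Gelfand--Dikii operator and the
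exchange of contours are not needed. It would be interesting to establish the
same uniqueness lemma for logarithmic potentials, such as those of \cite{CER},
since the computation in Appendix~\ref{app:sym} already allows poles in $V'$.

\appendix

\section{Appendix: Proof of Theorem \ref{th:loop}}\label{app:loop}

We show by induction on $2h+n\ge1$ that
\begin{equation}\label{WKF}
\oW_{n+1}^{(h)}(x,J)=-\cK_xF_n^{(h)}(x;J),
\end{equation}
and that this function lies in $\cH_{n+1}$ and is symmetric in $J$. By
Lemma~\ref{lem:uniq}(ii), this gives all the assertions. It also shows that the
coefficients of $P_{n+1}^{(h)}$ are holomorphic in $J$.

The function $F=F_n^{(h)}$ is built from $\omega\in\cO_{-1}$ and from functions
already treated. It is therefore symmetric in $J$. By (a) and (c), it is
holomorphic and $O(\jb x^{-1}\prod_j\jb{x_j}^{-2})$. Its periods in $x_j$
vanish term by term: the $j$th term of the last sum in \eqref{defF} is a
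derivative in $x_j$, so (b) applies, and every other term is linear in a
function with zero periods in $x_j$. Since $\cO_{-1}\subset\cO_{d-2}$, the
right-hand side of \eqref{WKF} lies in $\cH_{n+1}$ and is symmetric in $J$.

For $(h,n)=(0,1)$, equality \eqref{WKF} is Lemma~\ref{lem:B}. For $2h+n\ge2$,
substitute $B=\oW_2^{(0)}+\frac12(z-x_j)^{-2}$ into $R=R_n^{(h)}$. This gives
$R=F+\rho$, where
\[
\rho(z)=\sum_j\partial_{x_j}\frac{\oW_n^{(h)}(x_j,J\setminus x_j)}{z-x_j}
+\frac{\delta_{h,0}\delta_{n,2}}{2(z-x_1)^2(z-x_2)^2}.
\]
Both $F$ and $\rho$ are $O(1/z)$. The first is holomorphic on $\overline E$,
and the second on the bands. Cauchy's formula gives, for $x\in E$,
\[
\frac1{2\pi i}\oint_{\CD}\frac{R(z;J)}{x-z}\,dz=-F(x;J).
\]
Apply $\cK_x$. It passes under the integral, because $R=O(z^{-2})$ and
$\jb x/|x-z|$ is bounded for $z\in\CD$ and $x$ in any exterior of $E$. By
\eqref{kerK}, the left-hand side becomes \eqref{rec}. This proves
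\eqref{WKF}. \qed

\section{Appendix: Proof of Theorem \ref{th:sym}}\label{app:sym}

We know that each function is symmetric in all arguments but the first. So it
suffices to prove, for fixed $z_1,\dots,z_m\in\Omega$ with $m\ge0$, that
\[
\Delta(x,y)=\oW_{m+2}^{(h)}(x,y,z_1,\dots,z_m)
-\oW_{m+2}^{(h)}(y,x,z_1,\dots,z_m)
\]
vanishes. Note that $\Delta\in\cH_2$. By induction we may assume that
$\oW_k^{(r)}$ is symmetric whenever $2r+k<2h+m+2$.

\subsection*{Absorbing the $z_j$ into the potential}

Take commuting symbols $\kappa,\eps_1,\dots,\eps_m$ with $\kappa^{h+1}=0$ and
$\eps_j^2=0$, and form the finite sums
\[
w_k(x_1,\dots,x_k)=\sum_{r=0}^h\ \sum_{I\subseteq\{1,\dots,m\}}
\kappa^r\eps_I\,\oW_{k+|I|}^{(r)}(x_1,\dots,x_k,z_I),
\qquad \eps_I=\prod_{j\in I}\eps_j.
\]
By the induction hypothesis, $\kappa w_2$, $\kappa w_3$ and $\kappa^2w_4$ are
symmetric, and
\begin{equation}\label{top}
w_2(x,y)-w_2(y,x)=\tau\,\Delta(x,y),\qquad\tau=\kappa^h\eps_1\cdots\eps_m.
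\end{equation}
Put
\[
Y(x)=w_1(x)-\frac12V'(x)+\frac12\sum_j\frac{\eps_j}{(x-z_j)^2},\qquad
\bD_x=\hbar\partial_x+2Y(x).
\]
Since $\tau\kappa=\tau\eps_j=0$, we have $\tau\bD=\tau D$.

Let $\cR$ be the space of rational functions whose finite poles are among the
$z_j$. Partial fractions show that
\begin{equation}\label{div}
q\in\cR\quad\Longrightarrow\quad\frac{q(x)-q(y)}{x-y}\in\cR\otimes\cR.
\end{equation}
Write $f\equiv_xg$ if $f-g$ is a finite sum of terms $q(x)\,a$, where $q\in\cR$
and $a$ is holomorphic in the other variables on
$\Omega\setminus\{z_1,\dots,z_m\}$. Coefficients may involve $\kappa$ and the
$\eps_j$.

Take the loop equations \eqref{loop} of order $r$ with $J=(z_I)$, $(y,z_I)$
and $(y,y',z_I)$, using \eqref{riccati} for $r=0$, $J=\emptyset$. Multiply by
$\kappa^r\eps_I$ and sum. The quadratic terms, including the one inside $D$,
become products of the $w_k$. The divided differences involving $z_j$
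contribute $\eps_j(x-z_j)^{-2}w_k$, up to terms $\equiv_x0$. We obtain
\begin{gather}
T(x):=Y(x)^2+\hbar Y'(x)+\kappa w_2(x,x)\equiv_x0,\label{one}\\[2pt]
\bD_xw_2(x,y)+\kappa w_3(x,x,y)
+\partial_y\frac{Y(x)-Y(y)}{x-y}\equiv_x0,\label{two}\\[2pt]
\begin{split}
&\bD_xw_3(x,y,y')+2w_2(x,y)w_2(x,y')+\kappa w_4(x,x,y,y')\\
&\qquad+\partial_y\frac{w_2(x,y')-w_2(y,y')}{x-y}
+\partial_{y'}\frac{w_2(x,y)-w_2(y',y)}{x-y'}\equiv_x0.
\end{split}\label{three}
\end{gather}
In \eqref{one} we completed the square, and in \eqref{two} we used \eqref{div}
to replace $w_1$ by $Y$. Equation \eqref{one} says that the coefficients of $T$
belong to $\cR$.

\subsection*{The identity}

Apply $\bD_y$ to \eqref{two}, and add $\kappa$ times \eqref{three} at $y'=y$.
With the abbreviation
\[
\mathcal L[g]=\frac{2g(y)}{(x-y)^2}+\frac{g'(y)}{x-y},
\]
the terms containing divided differences are
\begin{align*}
\bD_y\,\partial_y\frac{Y(x)-Y(y)}{x-y}
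&=2\hbar\frac{Y(x)-Y(y)}{(x-y)^3}+\frac{2Y(x)Y(y)}{(x-y)^2}
-\mathcal L[Y^2+\hbar Y'],\\
2\kappa\,\partial_y\frac{w_2(x,y')-w_2(y,y')}{x-y}\bigg|_{y'=y}
&=\frac{2\kappa w_2(x,y)}{(x-y)^2}-\mathcal L[\kappa w_2(y,y)].
\end{align*}
The second line uses the symmetry of $\kappa w_2$. The two arguments of
$\mathcal L$ add up to $T$, so
\begin{equation}\label{key}
\boxed{\ \bD_x\bD_yw_2(x,y)+S(x,y)\ \equiv_x\
\frac{2T(y)}{(x-y)^2}+\frac{T'(y)}{x-y}\ }
\end{equation}
where
\begin{align*}
S(x,y)={}&\kappa\bD_xw_3(x,y,y)+\kappa\bD_yw_3(x,x,y)
+\kappa^2w_4(x,x,y,y)+2\kappa w_2(x,y)^2\\
&+\frac{2\kappa w_2(x,y)+2Y(x)Y(y)}{(x-y)^2}
+2\hbar\frac{Y(x)-Y(y)}{(x-y)^3}.
\end{align*}
By the induction hypothesis, $S(x,y)=S(y,x)$.

Subtract from \eqref{key} the same relation with $x$ and $y$ exchanged. By
\eqref{top}, the left-hand side becomes $\tau D_xD_y\Delta$. The right-hand
side becomes
\[
(\partial_x-\partial_y)\frac{T(x)-T(y)}{x-y},
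\]
whose coefficients lie in $\cR\otimes\cR$ by \eqref{one} and \eqref{div}.
Taking the coefficient of $\tau$, we get
\begin{equation}\label{sep}
D_xD_y\Delta(x,y)=\sum_{a=1}^M\bigl(q_a(x)f_a(y)+g_a(x)q_a(y)\bigr)
\end{equation}
for some functions $f_a,g_a$ and linearly independent $q_1,\dots,q_M\in\cR$.

\subsection*{Uniqueness}

After changing the basis of their span, we may assume that
$q_a(\xi_b)=\delta_{ab}$ for some points
$\xi_b\in\Omega\setminus\{z_1,\dots,z_m\}$. The operator
$Qf=f-\sum_af(\xi_a)q_a$ has exactly this span as its kernel. Hence $L=QD$ is
injective on $\cH_1$, by Lemma~\ref{lem:uniq}(i), and \eqref{sep} gives
$L_yL_x\Delta=0$.

For fixed $x$, the function $y\mapsto L_x\Delta(x,y)$ is a finite linear
combination of values and derivatives of $\Delta$ in its first argument. It
therefore lies in $\cH_1$, and injectivity gives $L_x\Delta=0$. A second use of
injectivity, now in $x$, gives $\Delta=0$. \qed

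\begin{thebibliography}{99}

\bibitem{ACKM} J.~Ambj{\o}rn, L.~Chekhov, C.~F.~Kristjansen, Yu.~Makeenko,
\emph{Matrix model calculations beyond the spherical limit},
Nucl. Phys. B \textbf{404} (1993), 127--172.

\bibitem{ABCO} J.~E.~Andersen, G.~Borot, L.~O.~Chekhov, N.~Orantin,
\emph{The ABCD of topological recursion}, arXiv:1703.03307.

\bibitem{BG} G.~Borot, A.~Guionnet,
\emph{Asymptotic expansion of beta matrix models in the multi-cut regime},
arXiv:1303.1045.

\bibitem{CE} L.~Chekhov, B.~Eynard,
\emph{Matrix eigenvalue model: Feynman graph technique for all genera},
JHEP \textbf{12} (2006), 026.

\bibitem{CEM1} L.~Chekhov, B.~Eynard, O.~Marchal,
\emph{Topological expansion of the Bethe ansatz, and quantum algebraic
geometry}, arXiv:0911.1664.

\bibitem{CEM} L.~O.~Chekhov, B.~Eynard, O.~Marchal,
\emph{Topological expansion of $\beta$-ensemble model and quantum algebraic
geometry in the sectorwise approach}, Teoret. Mat. Fiz. \textbf{166} (2011),
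163--215; arXiv:1009.6007. We follow the numbering of the arXiv version.

\bibitem{CER} L.~Chekhov, B.~Eynard, S.~Ribault,
\emph{Seiberg--Witten equations and non-commutative spectral curves in
Liouville theory}, arXiv:1209.3984.

\bibitem{E} B.~Eynard,
\emph{Topological expansion for the 1-Hermitian matrix model correlation
functions}, JHEP \textbf{11} (2004), 031.

\bibitem{EM} B.~Eynard, O.~Marchal,
\emph{Topological expansion of the Bethe ansatz, and non-commutative algebraic
geometry}, arXiv:0809.3367.

\bibitem{EO} B.~Eynard, N.~Orantin,
\emph{Invariants of algebraic curves and topological expansion},
Commun. Number Theory Phys. \textbf{1} (2007), 347--452.

\bibitem{KO} O.~Kidwai, K.~Osuga,
\emph{Quantum curves from refined topological recursion: the genus 0 case},
arXiv:2204.12431.

\bibitem{KS} M.~Kontsevich, Y.~Soibelman,
\emph{Airy structures and symplectic geometry of topological recursion},
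arXiv:1701.09137.

\bibitem{O} K.~Osuga,
\emph{Refined topological recursion revisited: properties and conjectures},
arXiv:2305.02494.

\bibitem{S} Y.~Sibuya,
\emph{Global Theory of a Second Order Linear Ordinary Differential Equation
with a Polynomial Coefficient}, North-Holland, 1975.

\end{thebibliography}
\end{document}
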